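\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Pic}{Pic}

\title{A short proof of Vial's theorem on varieties fibred by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective complex variety of dimension $d$, flat over
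a smooth projective surface, and suppose that the closed fibres have
$CH_l=\Q$ for $0\le l\le\frac{d-3}{2}$. Vial proved that $X$ carries a
self-dual Murre decomposition for which the motivic Lefschetz conjecture
holds. We give a short proof using only intersection theory, resolution of
singularities and classical Hodge theory. One decomposition of the diagonal,
composed with its transpose, factors the identity of $X$ through curves and
surfaces. The Chow--K\"unneth projectors are then obtained all at once, as
polynomials in a single correspondence.
\end{abstract}

\section*{Introduction}

Chow groups and homology groups have rational coefficients throughout. For a
smooth projective complex variety $X$ of dimension $d$, we consider three of
the conjectures of Murre \cite{Murre93}. \medskip

(A) The diagonal is a sum $\Delta_X=\pi_0+\dots+\pi_{2d}$ of pairwise
orthogonal idempotents of $CH_d(X\times X)$, where $\pi_w$ acts on $H_*(X)$
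as the projector onto $H_w(X)$.

(B) The action of $\pi_w$ on $CH_l(X)$ is zero unless $2l\le w\le d+l$.

(D) The kernel of $\pi_{2l}$ on $CH_l(X)$ is the kernel of the cycle class
map. \medskip

Idempotents with these three properties form a \emph{Murre decomposition}.
It is \emph{self-dual} if ${}^t\pi_w=\pi_{2d-w}$ for all $w$. It satisfies
the \emph{motivic Lefschetz conjecture} if, for $h$ a hyperplane class and
$0\le w\le d$, the morphism of Chow motives
\[
\pi_w\circ h^{d-w}\circ\pi_{2d-w}\ :\ (X,\pi_{2d-w})\longrightarrow
(X,\pi_w,d-w)
\]
is invertible. Our purpose is to give a simpler proof of the following
result, which applies in particular to flat families of quadrics.

\begin{introtheorem}[Vial \cite{V1}; Theorem \ref{main} below]
Let $f:X\to S$ be a flat morphism of smooth projective complex varieties,
with $S$ a curve or a surface. If every closed fibre has $CH_l(X_s)=\Q$ for
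$0\le l\le\frac{d-3}{2}$, then $X$ admits a self-dual Murre decomposition
satisfying the motivic Lefschetz conjecture.
\end{introtheorem}

Murre decompositions had been obtained for surfaces by Murre \cite{Murre90}
and for conic bundles over a surface by del Angel and M\"uller-Stach
\cite{dAMS}. The proof in \cite{V1} first computes the Chow groups of $X$ in
low dimension and then takes twelve steps. It uses the transcendental motive
of $S$, Jannsen's semisimplicity theorem, representability of Chow groups
and two non-commutative Gram--Schmidt processes. Vial later found a shorter
route to a Murre decomposition \cite[\S4]{V2}, which is the closest work to
ours. There one splits $\bigoplus_i\h(S)(i)$ off $\h(X)$, lowers the
dimension of the complement by repeated Bloch--Srinivas arguments applied to
it and to its dual, and appeals to Murre's conjectures for direct summands
of motives of surfaces \cite[\S\S2--3]{V3}. For self-duality and the motivic
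Lefschetz conjecture in the generality above, we know of no proof other than
that of \cite{V1}. For quadric bundles with suitable discriminant, relative
decompositions are constructed in \cite{Bouali,CDN}. \medskip

The proof given here needs none of these tools, and it computes neither the
Chow groups nor the homology of $X$. It rests on three observations.
\medskip

$\bullet$ Localisation along $\id_X\times f$ gives $\Delta_X=A+R$, where $A$
factors through twists of $\h(S)$ and $R$ has small support. The composite
$R\circ{}^tR$ factors through a cycle of dimension at most $2$. So every
term of $\Delta_X=A+R\circ{}^tA+R\circ{}^tR$ factors through curves and
surfaces.

$\bullet$ Sort the terms by weight, $\Delta_X=\sum e_w$, and average with
the transpose. The $e_w$ need not be idempotent, but $D=\sum w\,e_w$ is
diagonalisable. Its spectral projectors are the $\pi_w$, and they are
automatically orthogonal and self-dual.

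$\bullet$ In weight $w<d$, each term is either visibly divisible by
$h^{d-w}$ or governed by the Lefschetz theorem on $(1,1)$-classes. This
gives a right inverse of the Lefschetz morphism, whose transpose is a left
inverse. \medskip

Several ingredients are borrowed, although we include their proofs.
Decomposing the diagonal is the method of Bloch and Srinivas \cite{BS}; see
also \cite{Laterveer}. Lemma \ref{generic} is \cite[Lemmas 2.1 and 2.2]{V2},
where its main point is attributed to Totaro. Proposition \ref{spread} is a
truncated form of Vial's localisation argument \cite[\S1]{V1},
\cite[\S3]{V2}. The composite $R\circ{}^tR$ replaces the dimension reduction
of \cite[\S2]{V3}, credited there to Kahn and Gorchinskiy. The facts of
\S\ref{surfaces} go back to Murre \cite{Murre90}; see \cite{Scholl,KMP}. The
triangular shape that they impose on correspondences is exploited in
\cite[\S3]{V3}, following Gorchinskiy. Finally, projectors arise from the
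eigenspaces of one correspondence in \cite{KM,DM}, and a skew-symmetric
grading operator is used in this way, modulo homological equivalence, in
\cite[\S5]{RM}.

\paragraph{Notations.} Varieties are irreducible. We keep the covariant
conventions of \cite{V1}. For $V$ smooth projective of pure dimension $j$
and $p\in CH_j(V\times V)$ an idempotent,
\[
\Hom\big((V,p,a),(V',p',a')\big)=p'\circ CH_{j+a-a'}(V\times V')\circ p,
\qquad H_w(V,p,a)=p_*H_{w-2a}(V).
\]
The last group is Tate-twisted so as to be a Hodge structure of weight $-w$.
We put $(V,p)=(V,p,0)$ and $\h(V)(a)=(V,\Delta_V,a)$. The motive of a point
is $\one$, so that $CH_l(M)=\Hom(\one(l),M)$. A divisor class $h$ on $X$ is
identified with its push-forward along the diagonal, a correspondence with
${}^th=h$. Writing $\Gamma_g$ for the graph of $g$, we have
\cite[\S16.1]{Fulton}
\begin{equation}\label{graphs}
(\id\times g)^*\gamma={}^t\Gamma_g\circ\gamma,\qquad
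(g\times g')_*\gamma=\Gamma_{g'}\circ\gamma\circ{}^t\Gamma_g,\qquad
\mathrm{pr}_2^*h\cdot\gamma=h\circ\gamma .
\end{equation}

\section{The diagonal of a variety fibred by varieties with small Chow
groups}

We write $\eta_W$ for the generic point of a variety $W$. The first lemma
passes from closed fibres to arbitrary ones.

\begin{lemma}\label{generic}
Let $Z\to V$ be a morphism of complex varieties all of whose closed fibres
have $CH_i=\Q$. Then $\dim_\Q CH_i(Z_{\eta_W})\le1$ for every closed
subvariety $W\subseteq V$.
\end{lemma}

\begin{proof}
Descend $Z_W\to W$ to a morphism $Z_0\to W_0$ over a countable algebraically
closed field $k\subset\C$. A $k$-embedding $k(W_0)\hookrightarrow\C$ defines
a closed point $b$ of $W$. The fields $\C$ and $\overline{\C(W)}$ are
algebraically closed, of the same transcendence degree over $k(W_0)$, so
they are isomorphic over $k(W_0)$. Hence $Z_b$ and the geometric fibre
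$Z_{\overline\eta_W}$ are isomorphic as schemes, and
$CH_i(Z_{\overline\eta_W})=\Q$. With rational coefficients,
$CH_i(Z_{\eta_W})$ injects into this group, as one sees by pushing forward
along finite field extensions.
\end{proof}

\begin{proposition}\label{spread}
Let $g:Z\to V$ be a flat projective morphism of varieties over a field, of
relative dimension $r$, and let $h$ be the class of a line bundle on $Z$
that is ample on the fibres. Fix $m,n\ge0$. Suppose that
$\dim_\Q CH_i(Z_{\eta_W})\le1$ whenever $0\le i<n$ and $W\subseteq V$ is a
closed subvariety of dimension $m-i$. Then every $z\in CH_m(Z)$ can be
written
\[
z=\sum_{0\le i\le\min(n-1,r)}h^{r-i}\cdot g^*\alpha_i\ +\ z',
\qquad \alpha_i\in CH_{m-i}(V),
\]
with $z'$ supported over a closed subset of $V$ of dimension at most $m-n$.
\end{proposition}

\begin{proof}
We may assume that $z$ is the class of a subvariety $E$, and we use
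induction on the dimension $m-i$ of $W=g(E)$. Note that $0\le i\le r$. If
$i\ge n$, take $z'=z$. If $i<n$, the class $h^{r-i}\cdot[Z_{\eta_W}]$ has
positive degree, so it spans $CH_i(Z_{\eta_W})$. For some $c\in\Q$, the
class $[E]-c\,h^{r-i}\cdot g^*[W]\in CH_m(Z_W)$ therefore vanishes over
$\eta_W$, hence over a dense open subset of $W$. By the localisation
sequence, it is a combination of subvarieties whose images have dimension
less than $\dim W$. The induction hypothesis applies to these.
\end{proof}

Vial's analogue of the projective bundle formula \cite[\S1]{V1} follows at
once, by his argument. We shall not need it.

\begin{corollary}
Let $f:X\to B$ be a flat projective morphism of smooth quasi-projective
varieties, of relative dimension $r$, and let $h$ be a hyperplane class on
$X$. Suppose that $\dim_\Q CH_{l-\dim W}(X_{\eta_W})\le1$ for all closed
subvarieties $W\subseteq B$ of dimension $\le l$. (Over $\C$ it is enough,
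by Lemma \ref{generic}, that the closed fibres have $CH_{l-i}=\Q$ for
$0\le i\le\min(l,\dim B)$.) Then both maps
\[
\bigoplus_{i=0}^rCH_{l-i}(B)\xrightarrow{\ (h^{r-i}f^*)_i\ }CH_l(X)
\xrightarrow{\ (f_*h^j)_j\ }\bigoplus_{j=0}^rCH_{l-j}(B)
\]
are bijective.
\end{corollary}

\begin{proof}
The first map is onto by Proposition \ref{spread} with $m=l$ and $n=l+1$. By
the projection formula, the $(j,i)$ entry of the composite is multiplication
by $f_*(h^{r-i+j})\in CH^{j-i}(B)$. This class is zero for $j<i$ and a
positive multiple of $[B]$ for $j=i$, so the composite is bijective.
\end{proof}

We now apply Proposition \ref{spread} to the diagonal. This is the only
place where the fibration enters the proof of the theorem.

\begin{proposition}\label{diagonal}
Let $f:X\to S$ be as in the theorem of the introduction, and let $h$ be an
ample class on $X$. Then $\Delta_X$ is a finite sum of composites
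\[
\h(X)\xrightarrow{\ v\ }\h(T)(i)\xrightarrow{\ u\ }\h(X),
\]
where $T$ is a smooth projective curve or surface and
$0\le i\le d-\dim T$. Moreover, whenever $T$ is a surface and $2i+2<d$, we
have $u=h^{d-2i-2}\circ u'$ for some correspondence $u'$.
\end{proposition}

\begin{proof}
Put $r=d-\dim S$ and $n=\lfloor\frac{d-1}{2}\rfloor$. The flat morphism
$\id_X\times f:X\times X\to X\times S$ has the same closed fibres as $f$,
and these have $CH_i=\Q$ for $0\le i<n$. By Lemma \ref{generic}, we may
apply Proposition \ref{spread} to it, with the class $\mathrm{pr}_2^*h$ and
with $z=\Delta_X$. In view of \eqref{graphs}, we obtain
\[
\Delta_X=A+R,\qquad
A=\sum_{0\le i<n}h^{r-i}\circ{}^t\Gamma_f\circ\alpha_i,\qquad
\alpha_i\in CH_{d-i}(X\times S).
\]
Here $R$ is supported over a closed subset of $X\times S$ of dimension at
most $d-n$, hence on $Y\times X$ for some closed $Y\subseteq X$ of pure
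dimension $d-n$. Since $R=R\circ{}^t\Delta_X$, we have
\[
\Delta_X=A+R\circ{}^tA+R\circ{}^tR .
\]

The $i$-th term of $A$ factors through $\h(S)(i)$, with
$u=h^{r-i}\circ{}^t\Gamma_f$. If $S$ is a surface, then
$u=h^{d-2i-2}\circ(h^i\circ{}^t\Gamma_f)$, as required.

The $i$-th term of $R\circ{}^tA$ factors through $\h(S)(r-i)$, with
$v=\Gamma_f\circ h^{r-i}$. If $S$ is a surface, then $2(r-i)+2>d$, so there
is no condition on $u$.

For the last term, let $\widetilde Y$ be the disjoint union of projective
resolutions of the components of $Y$, with its map
$\rho:\widetilde Y\to X$. Push-forward along a proper surjection is onto on
rational Chow groups. Thus $R=(\rho\times\id)_*\beta=\beta\circ{}^t\Gamma_\rho$
for some $\beta\in CH_d(\widetilde Y\times X)$, and
\[
R\circ{}^tR=\beta\circ\gamma\circ{}^t\beta,\qquad
\gamma={}^t\Gamma_\rho\circ\Gamma_\rho\in
CH_{d-2n}(\widetilde Y\times\widetilde Y).
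\]
Resolve the components of a cycle representing $\gamma$. This writes
$\gamma$ as a linear combination of classes
$(g\times g')_*\Delta_T=\Gamma_{g'}\circ{}^t\Gamma_g$, where $T$ is smooth
projective of dimension $d-2n\in\{1,2\}$ and $g,g':T\to\widetilde Y$ are
morphisms. The corresponding terms
$(\beta\circ\Gamma_{g'})\circ({}^t\Gamma_g\circ{}^t\beta)$ factor through
$\h(T)(n)$. If $T$ is a surface, then $2n+2=d$, so again there is no
condition on $u$.
\end{proof}

\section{Murre's conjectures and the motivic Lefschetz conjecture for the
total space}

In this section we deduce the theorem from Proposition \ref{diagonal}.

\begin{theorem}\label{main}
Let $f:X\to S$ be a flat morphism of smooth projective complex varieties,
with $\dim X=d$ and with $S$ a curve or a surface. If every closed fibre has
$CH_l(X_s)=\Q$ for $0\le l\le\frac{d-3}{2}$, then $X$ admits a self-dual
Murre decomposition satisfying the motivic Lefschetz conjecture.
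\end{theorem}

\begin{corollary}
The conclusion holds for every flat morphism $X\to S$ of such varieties
whose closed fibres are quadric hypersurfaces, or are four-dimensional
complete intersections of two quadrics.
\end{corollary}

\begin{proof}
By \cite{ELV}, a quadric $Q$ has $CH_l(Q)=\Q$ for $0\le 2l<\dim Q$, and an
intersection of two quadrics in $\mathbf{P}^6$ has $CH_0=CH_1=\Q$.
\end{proof}

\subsection{The case of curves and surfaces}\label{surfaces}

\begin{definition}
A motive $(V,p,a)$ is \emph{elementary}, of \emph{level} $j$ and
\emph{weight} $j+2a$, if $V$ is a smooth projective variety of dimension
$j\le2$ and $p_*H_*(V)\subseteq H_j(V)$. We denote by $\M_w$ the class of
motives isomorphic to a direct summand of a finite sum of elementary motives
of weight $w$.
\end{definition}

A motive in $\M_w$ has homology only in degree $w$, and its twist by $a$
lies in $\M_{w+2a}$. By Poincar\'e duality, if $(V,p,a)$ is elementary, then
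so is $(V,{}^tp,a)$.

\begin{lemma}\label{divisors}
{\rm(i)} If $N\in\M_w$ and $M\in\M_{w'}$ with $w'<w$, then $\Hom(N,M)=0$.

{\rm(ii)} If $N$ is elementary of weight $w$ and level $\le1$, and
$M\in\M_w$, then taking homology identifies $\Hom(N,M)$ with the space of
morphisms of Hodge structures $H_w(N)\to H_w(M)$.
\end{lemma}

\begin{proof}
Both assertions pass to direct sums and summands. So let $N=(V,p,a)$ and
$M=(V',p',a')$ be elementary, of levels $j,j'$ and weights $w,w'$. Put
$W=V\times V'$. The idempotent correspondence $q={}^tp\times p'$ of $W$ acts
by $\gamma\mapsto p'\circ\gamma\circ p$, so that
\[
\Hom(N,M)=q_*CH^c(W),\qquad 2c=j+j'+w'-w .
\]
In case (i) we have $2c<j+j'\le4$, and in case (ii) we have $2c=j+j'\le3$.
Thus $c\le1$. If $c<0$, we are in case (i) and there is nothing to prove.
Otherwise, by the Lefschetz $(1,1)$-theorem, $CH^c(W)$ maps onto the space
$\Hdg^c(W)$ of Hodge classes in $H^{2c}(W)$. The kernel is zero for $c=0$.
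For $c=1$ it is $\Pic^0(W)\otimes\Q=H^1(W,\mathbf{R})/H^1(W,\Q)$, on which
correspondences act through their action on $H^1(W)$.

By the K\"unneth formula, $q$ kills the cohomology of $W$ outside degree
$j+j'$. In particular it kills $H^{2c-1}(W)$, hence the kernel above. As $q$
is idempotent, we get $q_*CH^c(W)\simeq q_*\Hdg^c(W)$. In case (i) this is
zero, because $2c\ne j+j'$. In case (ii) it is the space of Hodge morphisms
$H_w(N)\to H_w(M)$, by the K\"unneth formula and Poincar\'e duality.
\end{proof}

Murre's decomposition of the motive of a surface is a quick consequence.

\begin{lemma}[Murre \cite{Murre90}]\label{murre}
Let $T$ be a smooth projective curve or surface. Then $\h(T)$ is a direct
sum of elementary motives of weights $0,1,\dots,2\dim T$. All have level
$\le1$, except for the summand of weight $2$ of a surface.
\end{lemma}

\begin{proof}
For a curve $C$ with a point $o$, we have
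$\h(C)=\one\oplus\h_1(C)\oplus\one(1)$, where
$\h_1(C)=(C,\Delta_C-[C\times o]-[o\times C])$.

Let $T$ be a surface and $\iota:C\to T$ a smooth hyperplane section. The map
$\iota_*:H_1(C)\to H_1(T)$ is onto by the weak Lefschetz theorem.
Polarisable Hodge structures are semisimple, so it has a Hodge section
$\sigma$. By the $(1,1)$-theorem, $\sigma$ is induced by a class
$s\in CH^1(T\times C)=\Hom(\h(T),\h(C))$. By Lemma \ref{divisors}(ii),
$\sigma\iota_*$ is induced by an idempotent $p$ of $\h_1(C)$. Consider
\[
\one\longrightarrow\h(T)\longrightarrow\one,\qquad
(C,p)\xrightarrow{\ \Gamma_\iota\circ p\ }\h(T)
\xrightarrow{\ p\circ s\ }(C,p),
\]
the first pair being given by a point of $T$ and the structure morphism.
These morphisms and their transposes define
\[
P\longrightarrow\h(T)\longrightarrow P,\qquad
P=\one\oplus(C,p)\oplus(C,{}^tp,1)\oplus\one(2),
\]
inducing mutually inverse isomorphisms on $H_w$ for $w\ne2$. By Lemma
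\ref{divisors}, the composite $P\to P$ is a triangular matrix with
identities on the diagonal, so it is invertible. Hence
$\h(T)\simeq P\oplus(T,p')$ for some idempotent $p'$, and $(T,p')$ has
homology only in degree $2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We sort the diagonal by weight, construct the projectors, invert the
Lefschetz morphisms, and finally check (B) and (D). \medskip

\noindent\emph{Step 1. Sorting the diagonal.} Let $h$ be an ample class on
$X$. Decomposing each $\h(T)$ in Proposition \ref{diagonal} by Lemma
\ref{murre}, we get a finite sum
\begin{equation}\label{sum}
\Delta_X=\sum_\nu u_\nu\circ v_\nu,\qquad
\h(X)\xrightarrow{\ v_\nu\ }N_\nu\xrightarrow{\ u_\nu\ }\h(X),
\end{equation}
where $N_\nu$ is elementary of weight $w_\nu\in\{0,\dots,2d\}$. A summand of
level $2$ of $\h(T)(i)$ has weight $2i+2$. Therefore, if $N_\nu$ has level
$2$ and $w_\nu<d$, then
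\begin{equation}\label{divisible}
u_\nu=h^{d-w_\nu}\circ u'_\nu\qquad\text{for some }
u'_\nu:N_\nu\to\h(X)(w_\nu-d).
\end{equation}

\noindent\emph{Step 2. The self-dual Chow--K\"unneth decomposition.} For
$0\le w\le2d$, let $I_w$ be the two-sided ideal of $\End(\h(X))$ spanned by
the endomorphisms that factor through an elementary motive of weight $w$.
Then
\begin{equation}\label{ideals}
I_w\circ I_{w'}=0\quad\text{for }w<w',\qquad\qquad {}^tI_w=I_{2d-w}.
\end{equation}
The first relation is Lemma \ref{divisors}(i). The second holds because
transposition turns a factorisation through $(V,p,a)$ into one through
$(V,{}^tp,d-\dim V-a)$.

By \eqref{sum}, we can write $\Delta_X=\sum e_w$ with $e_w\in I_w$.
Replacing $e_w$ by $\frac12(e_w+{}^te_{2d-w})$, we may assume that
${}^te_w=e_{2d-w}$. Identifying scalars with multiples of $\Delta_X$, we set
\[
D=\sum_{w=0}^{2d}w\,e_w,\qquad\text{so that}\qquad{}^tD=2d-D .
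\]
We claim that, for every non-empty subset $J=\{m_1<\dots<m_k\}$ of
$\{0,\dots,2d\}$,
\begin{equation}\label{claim}
\prod_{m\in J}(D-m)\ \in\ \sum_{w\notin J}I_w .
\end{equation}
Indeed, modulo the ideal on the right we have
$D-m\equiv\sum_{w\in J}(w-m)e_w$, whence
\[
(D-m_k)\circ\dots\circ(D-m_1)\ \equiv\ \sum_{\varphi:J\to J}\
\Big(\prod_{m\in J}(\varphi(m)-m)\Big)\,
e_{\varphi(m_k)}\circ\dots\circ e_{\varphi(m_1)} .
\]
If the map $\varphi$ is non-decreasing, it fixes the largest $m$ with
$\varphi(m)\ge m$, so the coefficient vanishes. Otherwise the composite
vanishes by \eqref{ideals}. This proves \eqref{claim}.

Taking $J=\{0,\dots,2d\}$ gives $\prod_{m=0}^{2d}(D-m)=0$. By Lagrange
interpolation, the correspondences
\[
\pi_w=\prod_{0\le m\le2d,\ m\ne w}\frac{D-m}{w-m}\qquad(0\le w\le2d)
\]
are pairwise orthogonal idempotents with sum $\Delta_X$. The identity
${}^tD=2d-D$ gives ${}^t\pi_w=\pi_{2d-w}$. Taking for $J$ the complement of
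$w$ gives $\pi_w\in I_w$. Thus the identity of $(X,\pi_w)$ factors through a
sum of elementary motives of weight $w$, that is,
\begin{equation}\label{pure}
(X,\pi_w)\in\M_w .
\end{equation}
In particular $(X,\pi_w)$ has homology only in degree $w$. Since the $\pi_w$
add up to the identity, (A) holds. \medskip

\noindent\emph{Step 3. The motivic Lefschetz conjecture.} The case $w=d$ is
trivial. Fix $w<d$, put $k=d-w$, and consider
\[
\lambda=\pi_w\circ h^k\circ\pi_{2d-w}\ :\
M'=(X,\pi_{2d-w},-k)\longrightarrow M=(X,\pi_w).
\]
Both motives lie in $\M_w$ by \eqref{pure}. We shall use twice the following
consequence of Lemma \ref{divisors}(i): a morphism between objects of $\M_w$
is zero if it factors through an object of $\M_{w'}$ with $w'\ne w$. Its
first use is to deduce from \eqref{sum} that
\begin{equation}\label{identity}
\pi_w=\sum_{\nu\,:\,w_\nu=w}(\pi_w\circ u_\nu)\circ(v_\nu\circ\pi_w).
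\end{equation}
Let us show that each $\pi_w\circ u_\nu:N_\nu\to M$ in this sum factors
through $\lambda$. \medskip

$\bullet$ Suppose that $N_\nu$ has level $\le1$. By the hard Lefschetz
theorem, $\lambda$ induces an isomorphism of Hodge structures
$H_w(M')\to H_w(M)$. By Lemma \ref{divisors}(ii), composition with $\lambda$
is then a bijection $\Hom(N_\nu,M')\to\Hom(N_\nu,M)$.

$\bullet$ Suppose that $N_\nu$ has level $2$. By \eqref{divisible},
$\pi_w\circ u_\nu=\sum_m\pi_w\circ h^k\circ\pi_m\circ u'_\nu$. The $m$-th
term factors through $(X,\pi_m,-k)\in\M_{m-2k}$, so it is zero unless
$m=w+2k=2d-w$. Hence $\pi_w\circ u_\nu=\lambda\circ(\pi_{2d-w}\circ u'_\nu)$.
\medskip

By \eqref{identity}, there is thus a morphism $\mu:M\to M'$ with
$\lambda\circ\mu=\pi_w$. By self-duality, ${}^t\lambda=\lambda$, and
${}^t\mu$ is again a morphism $M\to M'$. Transposing gives
${}^t\mu\circ\lambda=\pi_{2d-w}$. So $\lambda$ has a right inverse and a
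left inverse, and is an isomorphism. \medskip

\noindent\emph{Step 4. Conjectures (B) and (D).} We have
$(\pi_w)_*CH_l(X)=\Hom(\one(l),(X,\pi_w))$, and $\one(l)$ is elementary of
level $0$ and weight $2l$. For $w<2l$, this group vanishes by \eqref{pure}
and Lemma \ref{divisors}(i). For $w>d+l$, Step 3 identifies it with
$CH_l(X,\pi_{2d-w},w-d)\subseteq CH_{l+d-w}(X)=0$. This is (B).

By Lemma \ref{divisors}(ii), the cycle class map is injective on
$(\pi_{2l})_*CH_l(X)$. By (A), a cycle $z\in CH_l(X)$ has the same homology
class as $(\pi_{2l})_*z$. Hence $(\pi_{2l})_*z=0$ if and only if $z$ is
homologically trivial. This is (D), and Theorem \ref{main} is proved. \qed

\begin{remark}
The only properties of the $\pi_w$ used in Step 3 are (A), self-duality and
\eqref{pure}, and Step 1 is available for any ample class. The decomposition
of Step 2 therefore satisfies the motivic Lefschetz conjecture for every
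polarisation of $X$, as does the one in \cite{V1}.
\end{remark}

\end{document}
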